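\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\id}{\operatorname{id}}

\title[A chain homotopy for products of non-amenable graphs]{A chain homotopy for the large scale homology of products of non-amenable graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Diana and Nowak that the fine uniformly finite homology and the almost equivariant homology of a product of $n$ non-amenable graphs vanish below degree $n$.
The proof rests on one explicit chain homotopy, which removes a non-amenable factor and lowers the degree by one.
It works directly with simplicial chains, for both theories and for integer and real coefficients at once.
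\end{abstract}

\maketitle

\section{Introduction}

Block and Weinberger \cite{bw} defined uniformly finite homology using infinite chains with bounded coefficients. They showed that it vanishes in degree $0$ precisely on non-amenable spaces. The reason is an Eilenberg swindle: on such a space every point can be joined to infinity by a path, called a tail, in such a way that the tails overlap only boundedly.

Higher degrees are harder to compute. Results are available for amenable groups \cite{blank-diana}, for graphs in degree $1$ \cite{bk}, and for products, where Diana and Nowak proved the theorem below. In it, $H_*^{(\infty)}$ is the homology of bounded simplicial chains, and $H_*^{ae}$, the almost equivariant homology of Dranishnikov \cite{dranishnikov}, is that of chains with finitely many values.

\begin{theorem}[{\cite[Theorem 1]{dn}}]\label{theorem : main}
Let $X$ be the triangulated Cartesian product of non-amenable graphs $\Gamma_1,\dots,\Gamma_n$ of bounded degree, and let $R$ be $\ZZ$ or $\RR$. Then
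$$H_k^{(\infty)}(X;R)=H_k^{ae}(X;R)=0\qquad\text{for every } k\le n-1.$$
\end{theorem}

The statement looks like a case of the K\"unneth formula, but bounded chains on a product are not the tensor product of the bounded chains on the factors. See \cite[Chapter 3]{diana} for products in this theory and \cite{asao} for a recent discussion of the difficulty.

The only proof of Theorem \ref{theorem : main} that we know in the literature is that of \cite{dn}. It has three stages. Relative homology, with norm estimates, is used to turn a simplicial cycle into a cubical one. Products of cubes with tails, called panels, are then attached to clear the coefficients in one direction. Finally one shows that clearing a direction does not disturb those already cleared. This argument can be put in algebraic form, using a bounded Eilenberg--Zilber theorem and $n$ commuting projections, but the passage to cubes and the compatibility of the directions are still needed.

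Our proof needs neither. We remove the factors one at a time, by the following result.

\begin{theorem}\label{theorem : reduction}
Let $\Gamma$ be a non-amenable graph of bounded degree and let $E$ be its set of edges, viewed as a $0$-dimensional complex. Let $Y$ be a uniformly locally finite ordered simplicial complex. Then, in either homology theory and for every $k\in\ZZ$, there is a surjective homomorphism
$$H_{k-1}(E\times Y;R)\longrightarrow H_k(\Gamma\times Y;R).$$
\end{theorem}

After $n$ applications the degree is $k-n<0$, and Theorem \ref{theorem : main} follows. To prove Theorem \ref{theorem : reduction} we slide each simplex of $\Gamma\times Y$ into the copy of $Y$ through its first vertex, and from there to infinity along a tail. This is a contraction of the chain complex up to an error that comes from a single face, and the error gives the surjection.

The ingredients are not new. The tails are those of \cite{bw}, and the idea of multiplying them by chains in the other factors is that of \cite{dn}. The operator $P_u$ below is the classical prism operator, and $S$ is a component of the Alexander--Whitney map. What we add is their combination in the identity \eqref{eq : homotopy} and the resulting descent in degree. Apart from Hall's marriage theorem, the proof of Theorem \ref{theorem : main} is self-contained.

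\setcounter{tocdepth}{1}
\tableofcontents

\section{Large scale homology}

\subsection{Uniformly finite and almost equivariant homology}

Our simplicial complexes are \emph{uniformly locally finite}, meaning that the vertex degrees are bounded. They are also \emph{ordered}: the vertices carry a partial order that is total on each simplex. They need not be connected.

A $k$-chain on a complex $K$ is a possibly infinite sum $c=\sum_\sigma c(\sigma)\sigma$ of $k$-simplices with coefficients in $R$. With the usual boundary operator, the bounded chains define $H_*^{(\infty)}(K;R)$, and the chains with finitely many distinct coefficients define $H_*^{ae}(K;R)$. We fix one of the two theories and write $C_k(K)$ and $H_k(K)$. These groups are zero for $k<0$.

Call a map $F\sigma=\sum_\rho F(\rho,\sigma)\rho$, given on $k$-simplices with integer coefficients, \emph{admissible} if
$$M=\sup_\rho\sum_\sigma \vert F(\rho,\sigma)\vert<\infty .$$
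Each coefficient of $Fc$ is then a sum of at most $M$ terms $\pm c(\sigma)$. Hence $F$ acts on the chains of both theories. The operator $\partial$ is admissible, and so are sums and compositions of admissible maps. An identity between admissible maps can be checked on single simplices.

\subsection{Eilenberg swindles in degree 0}

Let $\Gamma$ be a graph of bounded degree with vertex set $V$ and edge set $E$. Write $N_r(U)$ for the set of vertices within distance $r$ of $U\subseteq V$. The graph is \emph{non-amenable} if there are $r,\varepsilon>0$ with $\vert N_r(U)\vert\ge(1+\varepsilon)\vert U\vert$ for all finite $U$.

The next lemma is due to Block and Weinberger \cite{bw}, and it is also the starting point of \cite{dn}. For completeness we derive it from the standard doubling argument, see \cite{dss}. We use Hall's theorem \cite{hall}: an indexed family of finite sets has a system of distinct representatives if, for every $m$, any $m$ of its members together contain at least $m$ elements.

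\begin{lemma}\label{lemma : tails}
If $\Gamma$ is non-amenable, there are integral $1$-chains $t_v$, $v\in V$, with
$$\partial t_v=v\qquad\text{and}\qquad \sup_{e\in E}\sum_{v\in V}\vert t_v(e)\vert<\infty .$$
\end{lemma}

\begin{proof}
Replacing $r$ by a multiple, we get $\vert N_r(U)\vert\ge 2\vert U\vert$ for all finite $U$. Apply Hall's theorem to the balls $N_r(v)$, each listed twice. This gives injections $a,b\colon V\to V$ with disjoint images that move points by at most $r$. The points $b^ma(v)$ are distinct for distinct pairs $(m,v)$, $m\ge0$, as one sees by cancelling powers of $b$. Choose shortest paths $\alpha_v$ from $a(v)$ to $v$ and $\beta_v$ from $b(v)$ to $v$, and put
$$t_v=\alpha_v+\sum_{m\ge0}\beta_{b^ma(v)} .$$
Each $\alpha_w$ and each $\beta_w$ is used at most once in the whole family, and it can contain an edge $e$ only if $w$ is within distance $r$ of $e$. This gives the bound. The boundary of $t_v$ telescopes to $v$.
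\end{proof}

\subsection{Products and prisms}

The \emph{triangulated product} of two ordered complexes has as vertices the pairs of vertices, with the product order. Its simplices are the finite totally ordered sets whose two projections are simplices \cite[Chapter II.8]{es}. This product is associative and commutative, and preserves uniform local finiteness. As in \cite{dn}, graphs are multiplied after choosing arbitrary total orders on their vertices.

We allow weakly increasing sequences in the symbol $[x_0,\dots,x_k]$, and read it as $0$ if a vertex is repeated. The formula $\partial=\sum(-1)^id_i$, where $d_i$ deletes $x_i$, remains valid.

A simplex of $\Gamma\times Y$ has the form
$$\sigma=[(v_0,y_0),\dots,(v_k,y_k)],$$
where $v_0\le\dots\le v_k$ span a vertex or an edge of $\Gamma$. We say that $\sigma$ \emph{lies over} that vertex or edge, and we put $\bar\sigma=[y_0,\dots,y_k]$. For a chain $\tau$ on $Y$, its copy over the vertex $v$ is denoted by $v\times\tau$.

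Let $\Gamma^u$ be the subgraph formed by the vertex $u$ and the edges $[u,v]$ with $u<v$. For $\sigma$ in $\Gamma^u\times Y$ define the \emph{prism}
$$P_u\sigma=\sum_{i=0}^k(-1)^i\,[(u,y_0),\dots,(u,y_i),(v_i,y_i),\dots,(v_k,y_k)].$$
It satisfies the usual identity (cf.\ \cite[proof of Theorem 2.10]{hatcher})
\begin{equation}\label{eq : prism}
\partial P_u\sigma+P_u\partial\sigma=\sigma-u\times\bar\sigma .
\end{equation}
Indeed, in $\partial P_u\sigma$ the faces that omit $(u,y_i)$ or $(v_i,y_i)$ from the $i$-th term telescope to the right hand side, and the other faces add up to $-P_u\partial\sigma$.

Let $\tau$ be a simplex of $Y$. Then $P_u(u\times\tau)=0$, since every term has a repeated vertex. For an edge $e=[u,v]$ put $e\times\tau=P_u(v\times\tau)$, and for a $1$-chain $t$ on $\Gamma$ put $t\times\tau=\sum_e t(e)\,e\times\tau$. By \eqref{eq : prism},
\begin{equation}\label{eq : leibniz}
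\partial(t\times\tau)=\partial t\times\tau-t\times\partial\tau .
\end{equation}

\section{Proof of the main theorem}

Let $\Gamma$ and $Y$ be as in Theorem \ref{theorem : reduction}, and fix tails $t_v$ as in Lemma \ref{lemma : tails}. Each edge $e=[u,v]$ extends to a $1$-cycle
$$\ell_e=t_u+e-t_v ,$$
which comes from infinity, crosses $e$ and returns to infinity. We write $(e,\tau)$ for the simplices of $E\times Y$, so that a chain on $E\times Y$ is a family $(z_e)_{e\in E}$ of chains on $Y$. Define
\begin{align*}
h&\colon C_k(\Gamma\times Y)\to C_{k+1}(\Gamma\times Y), & h\sigma&=P_{v_0}\sigma+t_{v_0}\times\bar\sigma,\\
S&\colon C_k(\Gamma\times Y)\to C_{k-1}(E\times Y), & S\sigma&=\bigl([v_0,v_1],[y_1,\dots,y_k]\bigr),\\
L&\colon C_{k-1}(E\times Y)\to C_k(\Gamma\times Y), & L(e,\tau)&=\ell_e\times\tau,
\end{align*}
where $S\sigma=0$ if $k=0$ or $v_0=v_1$.

These maps are admissible. The maps $S$, $\sigma\mapsto P_{v_0}\sigma$ and $\sigma\mapsto v_0\times\bar\sigma$ have at most $k+1$ terms, and each term determines a vertex of $\sigma$. So they are admissible by uniform local finiteness. Next, a simplex occurring in $e\times\tau$ has coefficient $\pm1$ there and determines both $e$ and $\tau$. So $v\times\tau\mapsto t_v\times\tau$ is admissible by Lemma \ref{lemma : tails}, and hence so is $h$. The same argument applies to $L$, because each $t_v$ occurs in only $\deg v$ of the cycles $\ell_e$.

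\medskip
\noindent\textit{Step 1: Pushing simplices to infinity.}

\begin{lemma}\label{lemma : homotopy}
On $C_k(\Gamma\times Y)$ we have
\begin{equation}\label{eq : homotopy}
\id-\partial h-h\partial=LS .
\end{equation}
\end{lemma}

\begin{proof}
For $\sigma$ in $\Gamma^u\times Y$ put $h_u\sigma=P_u\sigma+t_u\times\bar\sigma$. Adding \eqref{eq : prism} and \eqref{eq : leibniz}, with $t=t_u$ and $\tau=\bar\sigma$, gives
$$\partial h_u\sigma+h_u\partial\sigma=\sigma .$$
Take $u=v_0$. For $k=0$ this is already the claim, so let $k\ge1$. The maps $h$ and $h_{v_0}$ agree on $\sigma$ and on the faces $d_i\sigma$ with $i\ge1$, because these have the same first vertex as $\sigma$. On $d_0\sigma$ the map $h$ equals $h_{v_1}$. Therefore
$$\sigma-\partial h\sigma-h\partial\sigma=h_{v_0}d_0\sigma-h_{v_1}d_0\sigma .$$
If $v_0=v_1$, the right hand side is $0=LS\sigma$. Otherwise $e=[v_0,v_1]$ is an edge and $v_1=\dots=v_k$. Then $d_0\sigma=v_1\times\tau$ with $\tau=[y_1,\dots,y_k]$, and the right hand side is
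$$(e\times\tau+t_{v_0}\times\tau)-t_{v_1}\times\tau=\ell_e\times\tau=LS\sigma. \qedhere$$
\end{proof}

\noindent\textit{Step 2: Slicing a cycle.}

\begin{lemma}\label{lemma : slice}
If $c\in C_k(\Gamma\times Y)$ is a cycle, then $Sc=(z_e)_{e\in E}$ is a cycle.
\end{lemma}

\begin{proof}
Let $c_e$ be the part of $c$ lying over $e=[u,v]$. A simplex over $e$ is a face only of simplices over $e$, so it has the same coefficient in $\partial c_e$ as in $\partial c=0$. Thus $\partial c_e$ is supported on the disjoint subcomplexes $u\times Y$ and $v\times Y$, and its part in each of them is a cycle. A simplex $\sigma$ over $e$ has a codimension one face in $v\times Y$ exactly when $v_0=u$ and $v_1=v$, and that face is $d_0\sigma$. So the part in $v\times Y$ is $v\times z_e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem : reduction}]
Since $\partial\ell_e=0$, formula \eqref{eq : leibniz} gives $\partial L=-L\partial$. Hence $L$ induces a map $H_{k-1}(E\times Y)\to H_k(\Gamma\times Y)$. If $c$ is a $k$-cycle on $\Gamma\times Y$, then $Sc$ is a cycle by Lemma \ref{lemma : slice}, and $c=L(Sc)+\partial hc$ by Lemma \ref{lemma : homotopy}. So the induced map is onto.
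\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem : main}]
Let $E_j$ be the edge set of $\Gamma_j$ and put
$$X_j=E_1\times\dots\times E_j\times\Gamma_{j+1}\times\dots\times\Gamma_n .$$
Up to the order of the factors, $X_{j-1}=\Gamma_j\times Y$ and $X_j=E_j\times Y$ for the same complex $Y$. Theorem \ref{theorem : reduction} gives surjections
\begin{equation}\label{eq : chain}
H_{k-n}(X_n)\twoheadrightarrow\dots\twoheadrightarrow H_{k-1}(X_1)\twoheadrightarrow H_k(X_0)=H_k(X).
\end{equation}
For $k\le n-1$ the first group has negative degree, so it is zero.
\end{proof}

\section{Applications}

\subsection{Cycles in the top degree}
The same argument describes the first degree not covered by Theorem \ref{theorem : main}.

\begin{corollary}
For $X$ as in Theorem \ref{theorem : main}, the group $H_n^{(\infty)}(X;R)$ consists of the cycles
$$\sum_{e_1\in E_1,\dots,e_n\in E_n} f(e_1,\dots,e_n)\ \ell_{e_1}\times\bigl(\ell_{e_2}\times(\dots\times\ell_{e_n})\bigr)$$
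with $f$ a bounded $R$-valued function. The same holds for $H_n^{ae}(X;R)$, with $f$ taking finitely many values.
\end{corollary}

\begin{proof}
Since $\dim X=n$, the group $H_n(X)$ is the group of $n$-cycles. Take $k=n$ in \eqref{eq : chain}. The complex $X_n$ is discrete, so $H_0(X_n)$ is the group of functions $f$ in the statement, and the composite of the maps $L$ sends $f$ to the displayed sum.
\end{proof}

\subsection{Products of trees}
We finish by recalling how Theorem \ref{theorem : main} yields the computation in \cite[Theorem 2]{dn}. The uniformly finite homology $H_*^{uf}$ is a quasi-isometry invariant \cite{bw}, and it agrees with $H_*^{(\infty)}$ on uniformly contractible, uniformly locally finite complexes, see \cite[Section 2]{bk}.

Let $X$ be a product of $n$ trees of bounded degree in which all degrees are at least $3$. The trees are non-amenable and $X$ is uniformly contractible of dimension $n$, so $H_k^{uf}(X;R)=0$ for $k\neq n$. The first tree contains infinitely many disjoint bi-infinite geodesics. Multiplying them by a fixed bi-infinite geodesic in each of the other trees gives infinitely many non-zero $n$-cycles with disjoint supports. Hence $H_n^{uf}(X;R)$ has infinite rank.

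\end{document}
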